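\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{proofs}{\noindent{\bf Proof.}\hspace*{1em}}%
  {\nolinebreak\hfill$\Box$\bigskip}

\newcommand{\np}{{\rm NP}}
\newcommand{\score}{\mathit{score}}
\newcommand{\margin}{\mathit{margin}}
\newcommand{\card}[1]{\|#1\|}

\title{Precluding an Alternative: A Short Proof of the Control\\
Classification for Plurality, Condorcet, and Approval Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The chair of an election may try to change its outcome by adding,
deleting, or partitioning candidates or voters.  Hemaspaandra,
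Hemaspaandra, and Rothe classified 39 such control problems for
plurality, Condorcet, and approval voting as immune, vulnerable, or
resistant.  We give a short, self-contained proof of their whole
classification, including the claim that in each vulnerable case a best
control action can be found in polynomial time.  The twelve resistance
results come from two elections, both built from one form of Vertex
Cover.  A single dynamic program replaces five case analyses for
partition of voters, and a single ten-voter election supplies the
examples.  The only outside result we use is that Vertex Cover is
NP-complete.
\end{abstract}

\section{Introduction}

When a group of people or software agents decides by voting, someone has
to determine who stands, who votes, and in what rounds.  A chair who
knows the ballots may be able to use this authority to steer the result.
Bartholdi, Tovey, and Trick~\cite{BTT92} asked how hard it is for the
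chair to make a chosen candidate the unique winner, a goal now called
\emph{constructive} control.  Hemaspaandra, Hemaspaandra, and
Rothe~\cite{HHR07} introduced \emph{destructive} control, in which the
chair wants a chosen candidate not to be the unique winner.  They
settled the destructive problems for plurality, Condorcet, and approval
voting, along with the constructive problems for these systems
that~\cite{BTT92} had not covered.  Table~\ref{tab:results} shows their
classification.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l||c|c||c||c|c|}
\hline
 & \multicolumn{2}{c||}{Plurality} & Condorcet
 & \multicolumn{2}{c|}{Approval}\\
Control by & Constr. & Destr. & Destr. & Constr. & Destr.\\
\hline\hline
Adding candidates               & --  & R   & V & I   & V\\
Deleting candidates             & --  & R   & I & V   & I\\
Partition of candidates         & --  & R/R & I & V/I & I/I\\
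Run-off partition of candidates & --  & R/R & I & V/I & I/I\\
Adding voters                   & --  & V   & V & R   & V\\
Deleting voters                 & --  & V   & V & R   & V\\
Partition of voters             & V/R & V/R & V & R/R & V/V\\
\hline
\end{tabular}
\caption{The 39 results of~\cite{HHR07}: 11 immune (I), 16 vulnerable
(V), and 12 resistant (R).  In a pair, the first entry is for
Ties-Eliminate and the second for Ties-Promote.  The cases marked by a
dash, and constructive control of Condorcet voting, belong
to~\cite{BTT92} and are not treated here.}
\label{tab:results}
\end{table}

In this paper, we prove every entry of the table again, with much less
case analysis.  The savings are in three places.
\begin{itemize}
\item For resistance, \cite{HHR07} uses five constructions and three
source problems.  We use two constructions and one source problem.  A
small preliminary step makes the minimum size of a vertex cover differ
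from the threshold.  After it, the plurality election needs no
repeated ballots to encode the graph, and a single approval election
handles deletion of voters and both tie-handling rules.  Addition of
voters follows by complementing ballots.
\item For partition of voters, \cite{HHR07} gives five algorithms, each
with its own inequalities and explicit partitions.  These are delicate:
one was corrected in a March 2026 appendix to that paper.  We instead
tabulate a few numbers that determine the outcome.  This gives slower
polynomial-time algorithms, but there are no formulas to verify.
\item For susceptibility, \cite{HHR07} uses nine examples and several
theorems linking the control types.  We use one example for the
vulnerable cases.  In the resistant cases the reductions themselves are
examples.
\end{itemize}

Several of our ideas have earlier sources.  Our plurality election is a
stripped-down version of the Hitting Set construction of~\cite{HHR07},
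and the voter partition we apply to it is theirs.  So is the use, in
approval voting, of one candidate who sets a threshold and another who
counts the members of a cover.  The immunity arguments and the easy
algorithms are essentially those of~\cite{BTT92,HHR07}; we include them
so that the proof is complete.  Erd\'elyi, Hemaspaandra, and
Hemaspaandra~\cite{EHH14} solve constructive partition of plurality
voters under Ties-Eliminate, for any fixed number of parts, by trying
all possible leaders and top scores.  Our algorithm for plurality
records the same information.  Dynamic programming over vote counts is
a standard tool, used for districting in~\cite{SCDG19}, for example.

Other later work bears on individual entries.  Vertex Cover has been
used for control in Copeland voting~\cite{FHHR09} and in conditional
approval voting~\cite{MP22}.  Bui et al.~\cite{BCLN26} adapt the
construction of~\cite{HHR07} to unlimited deletion of plurality
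candidates, the form in which we also prove hardness, and they reduce
Set Cover to addition of approval voters.  Some of the control problems
are now known to be equal as sets~\cite{HHM12,CCH22}.  We rely on none
of these results, and we know of no earlier short proof of the whole
table.

\section{Preliminaries}

An \emph{election} $(C,V)$ consists of a finite set $C$ of candidates
and a list $V$ of voters, given one ballot at a time.  We use set
notation for such lists.  For $D\subseteq C$, the election $(D,V)$ is
held with all ballots restricted to~$D$.

In \emph{approval voting}, a ballot approves some set of candidates, and
a candidate's score is the number of ballots approving it.  In
\emph{plurality voting}, a ballot is a linear order, and a candidate's
score is the number of ballots ranking it first.  In both systems, the
winners are the candidates of highest score; in particular, everyone
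ties when there are no voters.  In \emph{Condorcet voting}, a ballot is
a linear order, and a candidate wins if it is preferred to each other
candidate by a strict majority.  There is at most one Condorcet winner.
In all three systems, a candidate who runs alone wins.

For distinct candidates $c$ and $d$ in an election $(C,U)$, we define
$\margin_U(c,d)$ as follows.  In plurality and approval voting, it is
$c$'s score minus $d$'s score.  In Condorcet voting, it is the number of
voters preferring $c$ to $d$ minus the number preferring $d$ to~$c$.
Three facts are immediate.
\begin{description}
\item[(M1)] $c$ is the unique winner exactly when all its margins are
positive.  In plurality and approval voting, $c$ is a winner exactly
when all its margins are nonnegative.
\item[(M2)] A margin is a sum with one term per voter, and each term is
$-1$, $0$, or~$1$.
\item[(M3)] In Condorcet and approval voting, $\margin_U(c,d)$ does not
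depend on which other candidates take part.
\end{description}

Control by partition involves first-round subelections.  Under
\emph{Ties-Promote} (TP), all winners of a subelection survive it.
Under \emph{Ties-Eliminate} (TE), only a unique winner survives.  For
Condorcet voting the two rules agree.

\section{Results}

We use the control problems of~\cite{BTT92,HHR07}.  Each is given an
election $(C,V)$ and a distinguished candidate $c\in C$.  The
constructive question is whether some permitted action makes $c$ the
unique winner.  The destructive question is whether some permitted
action results in $c$ not being the unique winner.  The permitted
actions are as follows.

\subsubsection*{Control by Adding or Deleting Candidates}
For adding, the input includes a set $A$ of further candidates, whom the
ballots also cover, and the chair may add any subset of~$A$.  For
deleting, the input includes a positive integer $k<\card{C}$, and the
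chair may delete at most $k$ candidates other than~$c$.

\subsubsection*{Control by Partition or Run-Off Partition of Candidates}
The chair splits $C$ into $(C_1,C_2)$.  For partition, the finalists are
the survivors of $(C_1,V)$ and all members of~$C_2$.  For run-off
partition, they are the survivors of $(C_1,V)$ and of $(C_2,V)$.  The
outcome is that of a final among the finalists, with voters~$V$.

\subsubsection*{Control by Adding or Deleting Voters}
For adding, the input includes a list $W$ of further voters and a
positive integer $k\leq\card{W}$, and the chair may add at most $k$ of
them.  For deleting, the input includes a positive integer
$k\leq\card{V}$, and the chair may delete at most $k$ voters.

\subsubsection*{Control by Partition of Voters}
The chair splits $V$ into $(V_1,V_2)$.  The finalists are the survivors
of $(C,V_1)$ and of $(C,V_2)$, and the final is again held with all
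of~$V$.  Here, as for candidates, a part may be empty.

\begin{definition}
A system is \emph{susceptible} to a type of control if, on some input,
the chair's goal fails in $(C,V)$ but is achieved by a permitted action.
Otherwise it is \emph{immune}.  A susceptible system is
\emph{vulnerable} if the control problem is in {\rm P}, and
\emph{resistant} if the problem is \np-complete.  It is
\emph{certifiably-vulnerable} if a polynomial-time algorithm finds a
successful action whenever there is one, using as few additions or
deletions as possible in the adding and deleting problems.
\end{definition}

Certifiable vulnerability implies vulnerability: run the algorithm and,
if there is a bound~$k$, compare the size of its answer with~$k$.  The
following statement collects the five theorems of Section~3
of~\cite{HHR07}.

\begin{theorem}\label{thm:main}
All entries of Table~\ref{tab:results} hold.  In each case marked
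{\rm V}, the system is certifiably-vulnerable.
\end{theorem}

\section{Proofs}

We treat immunity and susceptibility first, then vulnerability, and then
resistance.  The entries marked I follow from Theorem~\ref{thm:immune}.
Those marked V follow from Theorems~\ref{thm:pv}, \ref{thm:voters},
and~\ref{thm:candidates}, and those marked R from
Theorems~\ref{thm:plurality} and~\ref{thm:approval}.

\subsection{Proving Immunity and Susceptibility}

The next lemma is immediate from (M1) and (M3).  Its first part is the
form of the Weak Axiom of Revealed Preference used
in~\cite{BTT92,HHR07}.

\begin{lemma}\label{lem:warp}
Let $c\in D\subseteq C$.  In Condorcet and approval voting, if $c$ is
the unique winner of $(C,V)$, then it is the unique winner of $(D,V)$.
In approval voting, if $c$ is a winner of $(C,V)$, then it is a winner
of $(D,V)$.
\end{lemma}

\begin{theorem}\label{thm:immune}
Condorcet and approval voting are immune to destructive control by
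deleting candidates and by both partitions of candidates, under TE
and~TP.  Approval voting is immune to constructive control by adding
candidates and, under TP, by both partitions of candidates.
\end{theorem}

\begin{proofs}
When candidates are deleted or partitioned, every round has the form
$(D,V)$ with $D\subseteq C$.  By Lemma~\ref{lem:warp}, a unique winner
of $(C,V)$ uniquely wins every round it enters.  This gives the
destructive cases.  By the same lemma, a candidate who is the unique
winner after candidates are added was already the unique winner before.
Finally, if $c$ is not the unique approval winner of $(C,V)$, then some
$d\neq c$ is a winner.  Since $d$ is a winner of every round it enters,
under TP it reaches the final and is a winner there.
\end{proofs}

One election shows susceptibility for all entries marked~V.

\begin{example}\label{ex:all}\rm
Let $C=\{a,b,c\}$ and $V=V_1\cup V_2$, where
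\begin{quote}
$V_1$ has three voters $a>c>b$ and two voters $c>a>b$, and\\
$V_2$ has three voters $b>c>a$ and two voters $c>a>b$.
\end{quote}
For approval voting, let each voter approve only its first choice.  In
all three systems, the unique winners of $(C,V_1)$, $(C,V_2)$, and
$(C,V)$ are $a$, $b$, and $c$, respectively.

Thus adding the voters $V_2$ to $V_1$ unseats~$a$, and deleting them
from $V$ unseats~$c$.  The partition $(V_1,V_2)$ eliminates $c$ under
either tie rule.  In plurality voting it also makes $a$ the unique
winner, by seven votes to three over~$b$.  Adding the candidates $b$ and
$c$ to $(\{a\},V)$ unseats~$a$, and deleting them from $(C,V)$ makes $a$
the unique winner.  Lastly, keep only the six voters whose first choice
is $a$ or~$b$.  Then $c$ has no approvals, yet under TE the split
$(\{a,b\},\{c\})$ leaves $c$ as the only finalist in both partitions of
candidates.
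\end{example}

\subsection{Proving Vulnerability}

In view of Example~\ref{ex:all}, it remains to give the algorithms.

\subsubsection{Partition of Voters}

We use the following dynamic program.  Divide the voters into blocks,
and distribute the blocks between $V_1$ and $V_2$ one after another.
Give each partial distribution a \emph{summary}, chosen so that the next
summary is easily computed from the current one and the way the next
block is split.  After each block, keep just one partial distribution
for each summary that has occurred, and extend each of these by every
split of the next block.  By induction, every attainable summary stays
represented.  If there are polynomially many blocks, summaries, and
splits per block, then in polynomial time we obtain all attainable final
summaries, each with a partition that attains it.

\begin{theorem}\label{thm:pv}
Under TE, plurality voting is certifiably-vulnerable to constructive and
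to destructive control by partition of voters.  Under TE and TP,
Condorcet and approval voting are certifiably-vulnerable to destructive
control by partition of voters.
\end{theorem}

\begin{proofs}
For plurality, there is one block for each candidate, consisting of the
voters (possibly none) who rank that candidate first.  To split a block
is to choose how many of its voters go to~$V_1$; it does not matter
which ones, since the final uses all of~$V$.  For each side, the summary
records the highest score among the candidates handled so far, together
with its holder if there is just one and the word ``tie'' otherwise.
There are polynomially many summaries.  Under TE, the last summary
determines the finalists.  So we hold the final for each attainable
summary and see whether the chair's goal is met.

For Condorcet and approval voting, let $\theta=-1$ for approval under
TP, and let $\theta=0$ otherwise.  By~(M1), $c$ fails to survive $(C,U)$
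exactly when $\margin_U(c,d)\leq\theta$ for some $d\neq c$.

If $c$ is not the unique winner of $(C,V)$, then $(V,\emptyset)$
succeeds.  Indeed, if $\theta=0$ then $c$ survives neither side, and if
$\theta=-1$ then the empty side promotes everyone, so the final is
$(C,V)$.  If $c$ is the unique winner of $(C,V)$, then by
Lemma~\ref{lem:warp} it uniquely wins any final it reaches.  So
$(V_1,V_2)$ succeeds exactly when there are $a,b\in C-\{c\}$, possibly
equal, with
\[
\margin_{V_1}(c,a)\leq\theta
\quad\mbox{and}\quad
\margin_{V_2}(c,b)\leq\theta.
\]
For each pair $(a,b)$, run the dynamic program with single voters as
blocks and these two margins as the summary.  By~(M2), there are at most
$(2\card{V}+1)^2$ summaries.
\end{proofs}

\subsubsection{Adding and Deleting Voters}

\begin{theorem}\label{thm:voters}
All three systems are certifiably-vulnerable to destructive control by
adding voters and by deleting voters.
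\end{theorem}

\begin{proofs}
By~(M1), the chair must make the margin of $c$ over some $d\neq c$
nonpositive.  Fix~$d$, and call a voter \emph{useful} if adding it
(respectively, deleting it) lowers this margin.  By~(M2), each useful
voter lowers it by exactly one.  So the cheapest action against $d$
takes $\max(0,\margin_V(c,d))$ useful voters, and there is no such
action if fewer are available.  Output the cheapest action over all~$d$,
if there is one.
\end{proofs}

\subsubsection{Candidate Control}

\begin{theorem}\label{thm:candidates}
Condorcet and approval voting are certifiably-vulnerable to destructive
control by adding candidates.  Approval voting is certifiably-vulnerable
to constructive control by deleting candidates and, under TE, by both
partitions of candidates.
\end{theorem}

\begin{proofs}
Call $d\neq c$ a \emph{threat} if $\margin_V(c,d)\leq0$.  By (M1)
and~(M3), $c$ uniquely wins a round it enters exactly when no threat
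takes part.  So for destructive adding, we add no one if $C$ contains a
threat, and otherwise we add one threat from $A$ if there is one.  For
constructive deleting, we delete exactly the threats.

For the partition problems, it suffices to try $(C-\{c\},\{c\})$.  This
split sends $c$ to the final.  If it fails, then $(C-\{c\},V)$ has a
unique winner $d$ who is a threat.  Now take any split.  If $c$ and $d$
meet in the first round, then $c$ is eliminated.  If they do not, then
$d$ reaches the final by Lemma~\ref{lem:warp}.  Either way the split
fails.
\end{proofs}

\subsection{Proving Resistance}

All our control problems are in \np, since an action can be guessed and
checked.  For hardness we use the \np-completeness of the following
problem~\cite{Kar72}.  A \emph{vertex cover} of a graph $G$ is a set of
vertices that meets every edge, and $\tau(G)$ is the least size of one.

\subsubsection*{Vertex Cover}
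\begin{description}
\item[Given:] A graph $G_0$ and a positive integer $k_0$.
\item[Question:] Is $\tau(G_0)\leq k_0$?
\end{description}

We may assume that $k_0$ is at least $2$ and at most the number of
vertices, since the other instances are easy.  Put $k=2k_0+1$, and let
$G=(N,E)$ consist of two disjoint copies of $G_0$ and enough isolated
vertices that
\begin{equation}\label{eq:pad}
n\geq k+2\Delta+3,
\end{equation}
where $n=\card{N}$ and $\Delta$ is the maximum degree.  Then $k\geq5$.
Since $\tau(G)=2\tau(G_0)$, we have
\begin{equation}\label{eq:gap}
\tau(G)<k \mbox{ for yes-instances}
\quad\mbox{and}\quad
\tau(G)>k \mbox{ for no-instances.}
\end{equation}
Both constructions below start from $(G,k)$ and take polynomial time.
In every control instance we produce, the chair's goal fails before the
chair acts.  Thus any yes-instance also proves susceptibility.

\subsubsection{Plurality Voting}

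\begin{construction}\label{con:plurality}\rm
The candidates are $C=N\cup\{c,w\}$.  The list $V$ contains the
following voters, where the dots stand for the remaining candidates in
any order:
\begin{itemize}
\item $n-k+1$ voters $c>\cdots$;
\item one voter $w>c>\cdots$;
\item for each vertex $u$, one \emph{vertex voter} $u>w>c>\cdots$;
\item for each edge $\{u,v\}$, one voter $u>v>c>\cdots$.
\end{itemize}
\end{construction}

\begin{claim}\label{cla:plurality}
\begin{enumerate}
\item If $U\subseteq V$ contains at least half of the voters who rank
$c$ first, then $c$ is the unique winner of $(C,U)$.
\item If $\tau(G)>k$, then $c$ is the unique winner of $(D,V)$ whenever
$c\in D\subseteq C$.
\item If $X$ is a vertex cover with $\card{X}<k$, then $w$ is the unique
winner of $(X\cup\{c,w\},V)$.
\end{enumerate}
\end{claim}

\begin{proofs}
Each vertex is ranked above $c$ by at most $\Delta+1$ voters.  So in any
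election that includes~$c$, a vertex scores at most $\Delta+1$.
By~(\ref{eq:pad}), this is less than half of $n-k+1$.  When all of $C$
takes part, $w$ scores at most~$1$, and part~1 follows.

The same bound shows that $c$ beats every vertex in every $(D,V)$ with
$c\in D$.  It remains to compare $c$ with $w$ when $D=X\cup\{c,w\}$ and
$X\subseteq N$.  If $f(X)$ is the number of edges that $X$ misses, then
$c$ scores $n-k+1+f(X)$ and $w$ scores $1+n-\card{X}$.  Hence
\[
\margin_V(c,w)=\card{X}+f(X)-k.
\]
This is negative for the set $X$ in part~3.  For every $X$ it is at
least $\tau(G)-k$, because adding one endpoint of each missed edge turns
$X$ into a cover.  This gives part~2.
\end{proofs}

\begin{theorem}\label{thm:plurality}
Plurality voting is resistant to destructive control by adding
candidates, by deleting candidates, and by both partitions of candidates
under TE and~TP.  Under TP, it is resistant to destructive and to
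constructive control by partition of voters.
\end{theorem}

\begin{proofs}
The distinguished candidate is $c$ in the destructive problems and $w$
in the constructive one.  For adding candidates, start from $(\{c\},V)$
with $A=C-\{c\}$.  For the other problems use $(C,V)$, with deletion
bound $\card{C}-1$.  In each case $c$ is initially the unique winner,
either because it runs alone or by part~1 of Claim~\ref{cla:plurality}.

Suppose that $\tau(G)<k$.  Let $X$ be a minimum vertex cover and let
$D=X\cup\{c,w\}$.  By part~3, $w$ is the unique winner of $(D,V)$.  So
the chair unseats $c$ by adding $D-\{c\}$, by deleting $C-D$, or by
splitting the candidates as $(D,C-D)$.  For partition of voters, let
$V_1$ consist of the voter who ranks $w$ first and the vertex voters
of~$X$, and let $V_2=V-V_1$.  The winners of $(C,V_1)$ are $X\cup\{w\}$,
with one vote each.  The unique winner of $(C,V_2)$ is~$c$, by part~1.
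Under TP the final is therefore $(D,V)$, which meets both the
destructive and the constructive goal.

Suppose that $\tau(G)>k$.  By part~2, $c$ uniquely wins every round with
voters $V$ that it enters, so no action on the candidates succeeds.  In
a partition of the voters, one side has at least half of those who rank
$c$ first.  So $c$ reaches the final by part~1 and wins it uniquely by
part~2.  Neither goal is met.
\end{proofs}

\subsubsection{Approval Voting}

\begin{construction}\label{con:approval}\rm
The candidates are $C=E\cup\{w,x,y\}$, and the distinguished candidate
is~$w$.  The list $V$ contains the following voters, who approve no one
other than the candidates named:
\begin{itemize}
\item for each vertex $u$, one \emph{vertex voter} approving $y$ and the
edges at~$u$;
\item two voters approving $w$;
\item $n-4$ voters approving $w$ and all edges;
\item $k$ voters approving $x$.
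\end{itemize}
\end{construction}

Write $\score_U(d)$ for the number of voters in $U$ who approve~$d$.
Then for every edge~$e$, using~(\ref{eq:pad}),
\begin{equation}\label{eq:scores}
\score_V(y)=n,\qquad
\score_V(w)=\score_V(e)=n-2,\qquad
\score_V(x)=k<n-2.
\end{equation}
In particular, $w$ does not win $(C,V)$.

\begin{claim}\label{cla:approval}
Suppose that $\tau(G)>k$.  Let $(V_1,V_2)$ be a partition of $V$ such
that, in~$V_1$, $w$ has more approvals than $y$ and than every edge.
Then $\card{V_2}>k$, and $y$ is the unique winner of $(C,V_2)$.
\end{claim}

\begin{proofs}
Fix an edge~$e$.  Exactly two voters approve $w$ but not~$e$, and the
only voters who approve $e$ but not $w$ are the vertex voters of its two
endpoints.  As $w$ beats $e$ in~$V_1$, one of these vertex voters is
in~$V_2$.  So the vertex voters in $V_2$ form a cover, and
\[
\card{V_2}\geq\score_{V_2}(y)>k\geq\score_{V_2}(x).
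\]
Moreover, $y$ leads $w$ by two in $V$ and trails $w$ in~$V_1$.  Hence,
for every edge~$e$,
\[
\score_{V_2}(y)>\score_{V_2}(w)+2\geq\score_{V_2}(e).
\]
Thus $y$ beats every other candidate in~$V_2$.
\end{proofs}

\begin{theorem}\label{thm:approval}
Approval voting is resistant to constructive control by deleting voters,
by adding voters, and by partition of voters under TE and~TP.
\end{theorem}

\begin{proofs}
For deleting and partitioning voters, use $(C,V)$, with deletion
bound~$k$.

Suppose that $\tau(G)<k$, and take a vertex cover $X$ of size exactly
$k-1$.  Deleting the vertex voters of $X$ leaves $w$ with $n-2$
approvals, each edge with at most $n-3$, $y$ with $n-k+1<n-2$, and $x$
with $k<n-2$.  So $w$ becomes the unique winner.  For partition, let
$V_2$ consist of these $k-1$ voters and the $k$ voters approving~$x$,
and let $V_1=V-V_2$.  By the same counts, $w$ uniquely wins $(C,V_1)$.
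In~$V_2$, $x$ has $k$ approvals, $y$ has $k-1$, each edge has at most
two, and $w$ has none.  So under either tie rule the finalists are $w$
and~$x$, and $w$ wins uniquely by~(\ref{eq:scores}).

Suppose that $\tau(G)>k$.  Applying Claim~\ref{cla:approval} with $V_2$
as the deleted voters shows that $k$ deletions do not suffice.  Now
assume that some partition makes $w$ the unique winner, and name its
sides so that $w$ survives $(C,V_1)$.  By~(\ref{eq:scores}), neither $y$
nor any edge is a finalist.  Then $w$ strictly beats all of them
in~$V_1$: under TE because $w$ survives, and under TP because anyone
tied with $w$ would survive too.  By Claim~\ref{cla:approval}, $y$
uniquely wins $(C,V_2)$ and so is a finalist, a contradiction.

For adding voters, use $(C,V)$ and the bound~$k$ again.  For each voter
$v\in V$, put into $W$ a voter $\bar v$ who approves exactly the
candidates that $v$ does not.  Together $v$ and $\bar v$ give every
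candidate one approval, so adding $\bar v$ has the same effect on all
margins as deleting~$v$.  This instance is therefore equivalent to the
deletion instance.
\end{proofs}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

We have proved the full classification of~\cite{HHR07} from three facts
about margins, one example, one dynamic program, and two elections.  The
proof also shows why the tie-handling rule matters for partition of
plurality voters.  Under TE, each side passes on at most one candidate,
so a short summary determines the final.  Under TP, one side can pass on
an entire vertex cover, and choosing the finalists becomes as hard as
finding that cover.

\end{document}
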